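# A short proof of the Guruswami–Velingker entropy sumset inequality, with the optimal dependence on the alphabet size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guruswami and Velingker proved that adding two independent copies of a random variable modulo a prime $q$ raises its normalized conditional entropy $\bar H$ by at least $\alpha(q)\bar H(1-\bar H)$. We give a short proof from first principles. It treats the side information directly and uses only the triangle and Cauchy–Schwarz inequalities, textbook facts about entropy, and one Taylor estimate. It gives $\alpha(q)=1/(64\ln q)$, which is optimal up to the absolute constant. The original proof gives $q^{-O(1)}$.

## 1. Introduction

Logarithms are natural and entropies are in nats. Throughout, $q$ is prime, $X$ takes values in $\mathbb Z_q$, and $Y$ is any random variable jointly distributed with $X$. Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be independent copies of $(X,Y)$, and put

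$$
L=\log q,\qquad S=X_1+X_2,\qquad h=H(X\mid Y),\qquad \Delta=H(S\mid Y_1,Y_2)-h .
$$

**Theorem 1.** *We have $\min\{h,\,L-h\}\le 64L\,\Delta$. Consequently, the normalized entropy $\bar H=H/L$ satisfies*

$$
\bar H(X_1+X_2\mid Y_1,Y_2)-\bar H(X\mid Y)\ \ge\ \alpha(q)\,\bar H(X\mid Y)\bigl(1-\bar H(X\mid Y)\bigr) \tag{GV}
$$

*with $\alpha(q)=1/(64\log q)$.*

The second assertion follows from the first because $h(L-h)/L\le\min\{h,L-h\}$.

Inequality (GV), for some $\alpha(q)>0$, is the main theorem of Guruswami and Velingker [1, Theorem 1]. They deduce from it that polar codes approach capacity polynomially fast over every alphabet. That deduction applies unchanged, and we do not repeat it.

### Previous results

For $q=2$, (GV) follows from Mrs. Gerber's lemma (Guruswami and Xia [2]). For general primes, Şaşoğlu [3] proved an entropy gain that is not linear near the endpoints. I know of three routes to the full inequality.

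1. **The original proof [1]** establishes a weighted inequality for unconditioned variables in five cases, using ten auxiliary lemmas. It then introduces the conditioning in six further subcases. It gives $\alpha(q)\ge q^{-O(1)}$. The authors note that $\alpha(q)\le O(1/\log q)$ and ask for the true behaviour [1, Remark 1].

2. **Local polarization** (Błasiok, Guruswami, Nakkiran, Rudra and Sudan [4]) uses separate estimates for low, intermediate and high entropy, with further arguments to pass from unconditioned to conditioned variables. Together these estimates yield (GV) for some $\alpha(q)>0$.

3. **An inverse theorem** of Green, Manners and Tao [5, Proposition 1.3] says that variables at small entropic Ruzsa distance are proportionally close to the uniform distribution on a subgroup. Combined with an averaging argument like the one in [6], it yields (GV) with $\alpha(q)=c/\log q$ for an unspecified $c>0$, although I have not seen this recorded. The work lies in the inverse theorem. Its proof extracts a set of small doubling, applies Freiman's $3/2$ theorem, and then bootstraps using two endpoint lemmas, one of which needs a coupling obtained by Hahn–Banach.

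Goldin and Burshtein [7] obtained improved bounds for $q=3$ numerically. Without conditioning, Gavalakis, Goh and Kontoyiannis [8] proved a gain of $\frac12\log 2-o(1)$ when both $h$ and $L-h$ are large. A stability estimate that is not linear at the endpoints appears in [9].

### What is new

The main contribution is the proof, which is all in Section 2. It needs no preliminary inequality for unconditioned variables, no division of the values of $Y$ into entropy ranges, no Fourier analysis and no inverse theorem. Its core is inequality (2) below, which takes one application of Cauchy–Schwarz. When $\Delta$ is small, (2) forces the translates of the law of $(X,Y)$ to be either all close together or all far apart.

The proof also gives an explicit constant of the optimal order. Section 3, which is not needed for Theorem 1, shows that the least possible gain at entropy $h$ is $\min\{h,L-h,1\}$ up to absolute constants.

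### Borrowed ideas

The inner products $\langle f_0,f_d\rangle$ below are the Bhattacharyya parameters of polar coding. Showing that they approach $0$ or $1$, and then using a triangle inequality and the group structure, is the strategy of the asymptotic polarization proofs in [10, 11]. Obtaining a subgroup from a gap of this kind is an old device; compare Fournier [12]. The paper [5] also writes the entropy gain as an average divergence of translates, and uses the fact that a sum with at most one nonzero summand determines the summands up to one bit. The comparisons between divergence and Hellinger distance in (1) and (4) are standard (see, for example, [13]), and we prove them where they are used.

## 2. Proof of Theorem 1

If $\Delta>1/64$, then $h\le L\le 64L\Delta$. So assume that $\Delta\le 1/64$.

Write $p_y(x)=\Pr(X=x\mid Y=y)$, and let $*$ denote convolution on $\mathbb Z_q$. For real functions of a pair $(s,y)$ with $s\in\mathbb Z_q$, use the inner product

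$$
\langle u,v\rangle=\mathbb E\sum_{s}u(s,Y)\,v(s,Y).
$$

For $x\in\mathbb Z_q$ and each value $z$ of $Y$, define the unit vectors

$$
f_x(s,y)=\sqrt{p_y(s-x)},\qquad g_z(s,y)=\sqrt{(p_y*p_z)(s)},
$$

and the distances

$$
r(x,z)=\|f_x-g_z\|,\qquad \rho(d)=\|f_d-f_0\|.
$$

Translation in $s$ is an isometry, so $\|f_x-f_{x'}\|=\rho(x-x')$. In particular, $\rho(d+d')\le\rho(d)+\rho(d')$.

### Step 1. The vector $f_X$ is close to $g_Y$

By the definition of conditional entropy and the inequality $\log t\ge 1-1/t$,

$$
\Delta=\mathbb E\log\frac{p_{Y_1}(X_1)}{(p_{Y_1}*p_{Y_2})(S)}
=2\,\mathbb E\log\frac{f_{X_2}(S,Y_1)}{g_{Y_2}(S,Y_1)}
\ \ge\ 2-2\,\mathbb E\,\frac{g_{Y_2}(S,Y_1)}{f_{X_2}(S,Y_1)} .
$$

Given $(Y_1,X_2,Y_2)$, the sum $S$ equals $s$ with probability $f_{X_2}(s,Y_1)^2$. The last expectation is therefore $\mathbb E\langle f_{X_2},g_{Y_2}\rangle$. Since these are unit vectors,

$$
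\mathbb E\,r(X,Y)^2\le\Delta. \tag{1}
$$

### Step 2. The vectors $f_x$ are all close together or all far apart

The triangle inequality gives $\rho(d)\le r(x,Y)+r(x-d,Y)$ for every $x$. Multiply by $\sqrt{p_Y(x)p_Y(x-d)}$, sum over $x$ and take expectations:

$$
\rho(d)\,\langle f_0,f_d\rangle\le \mathbb E\sum_x\sqrt{p_Y(x)\,p_Y(x-d)}\,\bigl(r(x,Y)+r(x-d,Y)\bigr).
$$

By Cauchy–Schwarz, each of the two terms on the right is at most $\bigl(\mathbb E\sum_x p_Y(x)\,r(x,Y)^2\bigr)^{1/2}$, which is at most $\sqrt\Delta$ by (1). Since $\langle f_0,f_d\rangle=1-\rho(d)^2/2$, we obtain

$$
\boxed{\ \rho(d)\Bigl(1-\tfrac12\rho(d)^2\Bigr)\le 2\sqrt\Delta\ } \tag{2}
$$

Thus $\rho(d)\le1$ implies $\rho(d)\le4\sqrt\Delta\le\frac12$. As $\rho$ is subadditive, the set

$$
K=\{d\in\mathbb Z_q:\rho(d)\le 1\}
$$

is closed under addition. It contains $0$, so it is a subgroup. Since $q$ is prime, $K=\mathbb Z_q$ or $K=\{0\}$.

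### Step 3. If $K=\mathbb Z_q$, then $L-h\le64L\Delta$

Write $\operatorname{avg}$ for the uniform average over $\mathbb Z_q$. Let $b=\operatorname{avg}_x\sqrt{qp_Y(x)}$. Then $0\le b\le1$ by Cauchy–Schwarz, and expanding the square gives $\mathbb E\,b^2=\operatorname{avg}_d\langle f_0,f_d\rangle$. Hence

$$
\eta:=\mathbb E\operatorname{avg}_x\Bigl(\sqrt{qp_Y(x)}-1\Bigr)^2
=2-2\,\mathbb E\,b\ \le\ 2-2\,\mathbb E\,b^2=\operatorname{avg}_d\rho(d)^2\le16\Delta. \tag{3}
$$

Let $\Phi(t)=t\log t-t+1$. The function $s\mapsto\Phi(s^2)$ and its derivative vanish at $s=1$, and its second derivative is $4+4\log s$. So for $M\ge1$, Taylor's theorem gives

$$
\Phi(t)\le(2+\log M)\bigl(\sqrt t-1\bigr)^2\qquad(0\le t\le M). \tag{4}
$$

Taking $M=q$ and using $L\ge\log2>2/3$, we conclude that

$$
L-h=\mathbb E\operatorname{avg}_x\Phi\bigl(qp_Y(x)\bigr)\le(2+L)\,\eta\le64L\Delta .
$$

### Step 4. If $K=\{0\}$, then $h\le14\Delta$

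Now distinct vectors $f_x$ are at distance greater than $1$. So for each $y$, at most one $x$ satisfies $r(x,y)\le\frac12$. Call it $a(y)$, and put $a(y)=0$ if there is none. By (1) and Markov's inequality,

$$
\varepsilon:=\Pr\bigl(X\ne a(Y)\bigr)\le4\Delta\le\tfrac1{16}.
$$

Replacing $X$ by $X-a(Y)$ changes neither $h$ nor $\Delta$, so we may assume that $\Pr(X\neq0)=\varepsilon$.

The chain rule gives $H(X_2\mid S,Y_1,Y_2)=2h-(h+\Delta)=h-\Delta$. By Gibbs' inequality, this is at most $\mathbb E\log(1/Q(X_2))$ for any distribution $Q$ on $\mathbb Z_q$ chosen as a function of $(S,Y_1,Y_2)$. With $\delta_S$ denoting the point mass at $S$, choose

$$
Q=p_{Y_2}\ \text{ if } S=0,\qquad Q=\tfrac12\bigl(p_{Y_2}+\delta_S\bigr)\ \text{ if } S\ne0 .
$$

Then

$$
\log\frac1{Q(X_2)}\le \mathbf 1_{S\ne0}\log2+\bigl(\mathbf 1_{X_1\ne0}+\mathbf 1_{X_2=0}\bigr)\log\frac1{p_{Y_2}(X_2)} .
$$

Indeed, if $X_1=0$ and $X_2\neq0$, then $X_2=S\ne0$ and $Q(X_2)\ge\frac12$. Otherwise the bracket is at least $1$, and the bound follows from the definition of $Q$.

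Take expectations of the three terms on the right.

- The first contributes at most $2\varepsilon$, since $\Pr(S\ne0)\le2\varepsilon$.
- The second contributes $\varepsilon h$, by independence.
- The third contributes $\mathbb E\bigl[p_Y(0)\log(1/p_Y(0))\bigr]\le\mathbb E[1-p_Y(0)]=\varepsilon$.

Therefore

$$
h-\Delta\le\varepsilon h+3\varepsilon\le\frac h{16}+12\Delta .
$$

This gives $h\le14\Delta\le64L\Delta$ and completes the proof of Theorem 1. $\qquad\blacksquare$

## 3. The exact order of the gain

A truncation removes the factor $L$ lost in Step 3. The resulting bound has the right order for every $q$ and every $h$.

**Theorem 2.** *We always have*

$$
\Delta\ge\tfrac1{64}\min\{h,\ L-h,\ 1\}.
$$

*Conversely, for every prime $q$ and every $h\in[0,L]$, there is an $X$ of entropy $h$, with $Y$ constant, for which $\Delta\le\min\{h,\ L-h,\ \log3\}$.*

**Proof.** *Lower bound.* By Steps 2 and 4, we need only treat the case where $\Delta\le1/64$ and $K=\mathbb Z_q$. Then $\rho(d)\le\frac12$ for all $d$, so (2) gives $\rho(d)\le\frac{16}7\sqrt\Delta$. Thus (3) improves to $\eta\le6\Delta$.

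For each $y$, put

$$
t_y=qp_y,\qquad m_y=\min\{t_y,4\},\qquad \theta_y=\operatorname{avg}(t_y-m_y),\qquad \eta_y=\operatorname{avg}\bigl(\sqrt{t_y}-1\bigr)^2 .
$$

Then $\mathbb E\,\eta_Y=\eta$ and $\operatorname{avg}m_y=1-\theta_y>0$. Since $t\le4(\sqrt t-1)^2$ for $t\ge4$, we also have $\theta_y\le4\eta_y$. Write

$$
p_y=(1-\theta_y)\mu_y+\theta_y\nu_y,\qquad \mu_y=\frac{m_y}{q(1-\theta_y)},
$$

where $\mu_y$ and $\nu_y$ are probability distributions.

The function $D(\mu)=L-H(\mu)$ is convex and translation invariant, so it does not increase under convolution. Hence

$$
D(p_y*p_z)\le(1-\theta_y)D(\mu_y)+\theta_yD(p_z).
$$

For the first term, (4) with $M=4$ gives

$$
\begin{aligned}
(1-\theta_y)D(\mu_y)&=\operatorname{avg}(m_y\log m_y)+(1-\theta_y)\log\frac1{1-\theta_y}\\
&\le\operatorname{avg}(m_y\log m_y)+\theta_y=\operatorname{avg}\Phi(m_y)\le4\eta_y .
\end{aligned}
$$

So $D(p_y*p_z)\le4\eta_y\bigl(1+D(p_z)\bigr)$. Put $k=L-h$ and average over $(y,z)=(Y_1,Y_2)$:

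$$
k-\Delta\le4\eta(1+k)\le24\Delta+\tfrac38k .
$$

Thus $k\le40\Delta$, as required.

*Upper bound.* Let $n=\lceil e^h\rceil\le q$. By continuity, some $X$ supported on $\{0,\dots,n-1\}$ has entropy exactly $h$. The sum $S$ takes at most $2n-1\le3e^h$ values, so $\Delta\le\log3$. Also $H(S)\le2h$ and $H(S)\le L$, so $\Delta\le\min\{h,L-h\}$. $\qquad\blacksquare$

Theorem 1 and the example with $h=L/2$ answer the question in [1, Remark 1] up to an absolute constant.

**Corollary 3.** *With or without side information, the largest constant $\alpha^*(q)$ for which (GV) holds satisfies*

$$
\frac1{64\log q}\le\alpha^*(q)\le\frac{4\log3}{\log q}.
$$
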